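\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kw}{\overline{K}_w}
\newcommand{\Sw}{\overline{S}_w}

\numberwithin{equation}{section}

\begin{document}

\title{The Schur correspondence as a pull-back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a Galois covering of curves with group $G$, and $w$ a vector with stabilizer $H$ in a rational representation of $G$. We give a short proof of the relation, due to Lange and Rojas, between the Schur and the Kanev correspondence on $X/H$. It consists in pulling the Kanev correspondence back to $X$ and evaluating at a single point.
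\end{abstract}

\subjclass[2020]{Primary: 14H40; Secondary: 14H30}

\maketitle

\section{Introduction}

A principally polarized abelian variety $(P,\Xi)$ is called a {\it Prym-Tyurin variety of exponent} $e$ if it embeds into a Jacobian whose polarization induces $e\Xi$. Many examples come from correspondences on curves. In \cite{kan} Kanev constructed such correspondences on coverings of $\PP^1$ whose fibres are labelled by an orbit of weights. The multiplicity of a pair of points is read off from the scalar product of their labels.

Lange and Rojas \cite{lr} studied this construction for a Galois covering $X\to\PP^1$ with group $G$ and a weight $w$ of an absolutely irreducible $\Z[G]$-lattice. Let $H$ be the stabilizer of $w$. Besides the {\it Kanev correspondence} $\Kw$, the curve $C=X/H$ carries the {\it Schur correspondence} $\Sw$. This is the direct image of a combination $S_w=\sum_g (w,gw)\Gamma_g$ of the graphs of the elements of $G$. Their main theorem \cite[Theorem 3.5]{lr} is the equality
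\begin{equation}\label{eq:main}
\Sw+|H|^2(\Delta-\Kw)=[(w,w)+1]\,|H|^2\,T,
\end{equation}
with $\Delta$ the diagonal and $T$ the trace correspondence.

The proof in \cite{lr} expands $\Sw$ and $\Kw$ at a variable point as sums over coset representatives. The two sums are matched by means of a common system of representatives for the left and right cosets of $H$, obtained from the marriage theorem. Lange and Pauly \cite[Theorem 3.5]{lp} follow the same steps for Weyl groups over any base curve, and Pandey \cite{pan} treats pairs of weights. In \cite[Section 3]{clrr} a formula like \eqref{eq:main} serves as the definition of a generalized Kanev correspondence, and direct images are again computed with common representatives.

In this note we pull back instead. We show in Theorem \ref{thm:main} that, for the quotient map $\varphi:X\to C$,
$$
S_w=(\varphi\times\varphi)^*\bigl(\Kw-\Delta+[(w,w)+1]T\bigr).
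$$
Since the covering is Galois, the right-hand side is a combination of the graphs $\Gamma_g$, so its coefficients can be read off at one point. Equation \eqref{eq:main} follows because $\varphi\times\varphi$ has degree $|H|^2$. No coset representatives are chosen, the marriage theorem is not needed, and $\Sw$ is never expanded. The argument applies to any base curve and any vector of any rational representation.

The ingredients are well known. For the description of correspondences on Galois coverings and their quotients by group rings and Hecke rings see \cite{don}, \cite{mer} and \cite{clrr}. Prescribing a correspondence by an invariant matrix on one fibre is Kanev's method (see also \cite[Section 1]{kl}). Our contribution is only the shorter route to \eqref{eq:main}.

Section 2 fixes the notation and recalls the Schur correspondence. In Section 3 we recall the Kanev correspondence and prove the theorem. Sections 4 and 5 are not needed for the proof. They apply it to the invariants of $\Kw$ and to the examples of \cite{lr}.

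\section{The Schur correspondence}

Let $\pi:X\to Y$ be a Galois covering of smooth irreducible complex projective curves, with group $G$ acting on the left. Let $W$ be a rational representation of $G$ with a $G$-invariant symmetric bilinear form $(\;,\;)$. We fix $w\in W$, write $H$ for its stabilizer, and factor $\pi$ as
$$
X\stackrel{\varphi}{\longrightarrow}C=X/H\stackrel{\psi}{\longrightarrow}Y.
$$

A {\it correspondence on $C$ over $Y$} is a $\Q$-divisor $D$ on $C\times C$ supported on $C\times_YC$. All equalities of correspondences below are equalities of divisors. The {\it value} $D(c)$ at $c\in C$ is the pull-back of $D$ under $c'\mapsto(c,c')$. The same terms apply to $X$. The diagonal $\Delta$ has the values $\Delta(c)=c$, and the {\it trace correspondence} $T=C\times_YC$ has the values $T(c)=\psi^*\psi(c)$.

The map $p=\varphi\times\varphi$ is finite and flat of degree $|H|^2$. For $D$ as above and $x\in X$ we have
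\begin{equation}\label{eq:standard}
(p^*D)(x)=\varphi^*\bigl(D(\varphi(x))\bigr)
\qquad\text{and}\qquad
p_*p^*D=|H|^2D.
\end{equation}
The first formula is the functoriality of pull-back. The second is the rule $f_*f^*=\deg f$ for cycles under a finite flat map $f$ \cite[Example 1.7.4]{ful}.

With $\Gamma_g=\{(x,gx):x\in X\}$, the {\it Schur correspondences} on $X$ and on $C$ are defined as
$$
S_w=\sum_{g\in G}(w,gw)\,\Gamma_g
\qquad\text{and}\qquad
\Sw=p_*S_w.
$$

\section{The Kanev correspondence}

We first recall the definition. Let $U\subset Y$ be the open set over which $\pi$ is unramified. Choose $x_0\in\pi^{-1}(U)$ and put $c_0=\varphi(x_0)$, $\xi_0=\pi(x_0)$. The fibre $\psi^{-1}(\xi_0)$ is labelled by the orbit $Gw$ through
\begin{equation}\label{eq:label}
\mu\bigl(\varphi(gx_0)\bigr)=g^{-1}w .
\end{equation}
This is a bijection, since each of $\varphi(gx_0)$ and $g^{-1}w$ determines, and is determined by, the coset $Hg$. If a loop in $U$ lifts to a path from $x_0$ to $ax_0$, then its lift starting at $gx_0$ ends at $gax_0$, so the loop acts on the labels by $a^{-1}\in G$. Thus \eqref{eq:label} is the monodromy-equivariant labelling with $\mu(c_0)=w$.

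For any other $\xi\in U$, transport along a path in $U$ from $\xi$ to $\xi_0$ gives a labelling $\mu:\psi^{-1}(\xi)\to Gw$. A different path changes $\mu$ by an element of $G$. Hence $(\mu(c),\mu(c'))$ is a well defined, locally constant function on the part of $C\times_YC$ over $U$, which is an unramified covering of $U$. The {\it Kanev correspondence} $\Kw$ is the sum of the components of $C\times_YC$ other than $\Delta$, with multiplicities $(\mu(c),\mu(c'))-(w,w)-1$. In other words, for $\xi\in U$ and $c\in\psi^{-1}(\xi)$,
\begin{equation}\label{eq:kanev}
\Kw(c)=\sum_{c'\in\psi^{-1}(\xi),\;c'\neq c}\bigl[(\mu(c),\mu(c'))-(w,w)-1\bigr]\,c' ,
\end{equation}
as in \cite[(3.1)]{lr}.

\begin{theorem}\label{thm:main}
Put $M=\Kw-\Delta+[(w,w)+1]T$. Then $p^*M=S_w$, and
$$
\Sw+|H|^2(\Delta-\Kw)=[(w,w)+1]\,|H|^2\,T.
$$
\end{theorem}

\begin{proof}
Since $(\mu(c),\mu(c))=(w,w)$, definition \eqref{eq:kanev} says that
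\begin{equation}\label{eq:gram}
M(c)=\sum_{c'\in\psi^{-1}(\xi)}(\mu(c),\mu(c'))\,c' .
\end{equation}
The divisor $p^*M$ is supported on $X\times_YX$, whose irreducible components are the graphs $\Gamma_g$. So $p^*M=\sum_g m_g\Gamma_g$ with $m_g\in\Q$. We evaluate at $x_0$. As $\varphi$ is unramified over $\xi_0$, equations \eqref{eq:standard}, \eqref{eq:gram} and \eqref{eq:label} give
$$
\sum_{g\in G}m_g\cdot gx_0=\varphi^*\bigl(M(c_0)\bigr)=\sum_{g\in G}(w,g^{-1}w)\cdot gx_0 .
$$
The points $gx_0$ are distinct, so $m_g=(w,g^{-1}w)=(w,gw)$. Thus $p^*M=S_w$. Applying $p_*$ yields $\Sw=|H|^2M$, which is the stated relation.
\end{proof}

\begin{rem}
The group $G$ need not act on $C$. Its action on $\psi^{-1}(\xi_0)$ is the monodromy action determined by $x_0$, as spelled out in \cite[Section 3.3]{lp}, and this accounts for the inverse in \eqref{eq:label}. In the proof of \cite[Proposition 3.4]{lr} the equivariance of $\mu$ is written without the inverse, a form which is valid only for normal $H$. With the inverse in place, left and right cosets never have to be compared.
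\end{rem}

\section{Degree, exponent and fixed points of $\Kw$}

From now on we work in the setting of \cite{lr}. Thus $Y=\PP^1$, and $W=\Lambda\otimes\Q$ for an absolutely irreducible $\Z[G]$-lattice $\Lambda$ of rank $n$. The vector $w$ is a {\it weight}, that is, $gw-w\in\Lambda$ for all $g$, and the form is negative definite with $(w,\Lambda)\subset\Z$. We assume that $H\neq G$ and put $d=[G:H]$.

The multiplicities in $\Kw$ are the numbers
$$
k(g)=(w,gw-w)-1=-\tfrac12(gw-w,gw-w)-1,\qquad g\notin H.
$$
They are integers by the first expression and greater than $-1$ by the second. So $\Kw$ is integral and effective.

Let $\overline\kappa_w$ and $\overline\sigma_w$ be the elements of $\operatorname{End}_{\Q}(JC)$ induced by $\Kw$ and $\Sw$. The following statements are \cite[Corollaries 3.6--3.9]{lr}. Parts (2) and (3) go back to \cite[Propositions 5.2 and 5.3]{kan}.

\begin{cor}\label{cor:inv}
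{\em (1)} $\overline\sigma_w=|H|^2(\overline\kappa_w-1)$. In particular $\overline\sigma_w$ and $\overline\kappa_w-1$ have the same image in $JC$.

{\em (2)} $\deg\Kw=1-d\,[(w,w)+1]$.

{\em (3)} $\overline\kappa_w^2+(e-2)\overline\kappa_w-(e-1)=0$, with exponent $e=-d\,(w,w)/n$.
\end{cor}

\begin{proof}
The endomorphism induced by $T$ factors through $J\PP^1=0$. So $M$ induces $\overline\kappa_w-1$, and (1) follows from $\Sw=|H|^2M$.

The vector $\sum_{v\in Gw}v$ is invariant and therefore zero. By \eqref{eq:gram} we get $\deg M=0$, which is (2).

The map $u\mapsto\sum_{v\in Gw}(u,v)v$ commutes with $G$ and has trace $d\,(w,w)$. By Schur's lemma it is the scalar $-e$. Hence \eqref{eq:gram} gives $M(M(c))=-eM(c)$ for all $c$ over $U$. The differences of such points generate $JC$, so $(\overline\kappa_w-1)^2=-e(\overline\kappa_w-1)$, which is (3).
\end{proof}

In \cite[Proposition 4.2]{lr} the fixed points of $\Kw$ are counted by combining a trace formula with genus and dimension formulas. The pull-back allows one to count them on $X$. We write $X^g$ for the set of fixed points of $g$.

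\begin{prop}\label{prop:fix}
We have
$$
(\Kw\cdot\Delta)=\frac1{|H|}\sum_{g\notin H}k(g)\,|X^g|.
$$
In particular, $\Kw$ is fixed point free if and only if $(gw-w,gw-w)\in\{0,-2\}$ for every $g\in G$ with $X^g\neq\emptyset$.
\end{prop}

\begin{proof}
Evaluation at $x_0$, as in the proof of Theorem \ref{thm:main}, gives $p^*\Kw=\sum_{g\notin H}k(g)\Gamma_g$. Since $p_*\Gamma_1=|H|\Delta$, the projection formula yields
$$
|H|\,(\Kw\cdot\Delta)=\sum_{g\notin H}k(g)\,(\Gamma_g\cdot\Gamma_1).
$$
An element $g\neq1$ acts nontrivially on the tangent line at each of its fixed points, so $(\Gamma_g\cdot\Gamma_1)=|X^g|$. The last assertion follows because $k(g)\geq0$ and $\Delta$ is not a component of $\Kw$.
\end{proof}

\section{Examples}

We apply Proposition \ref{prop:fix} to the two families of \cite[Section 5]{lr}. In both, $\Lambda$ is a root lattice and the roots have square $-2$.

\subsection{The group $W(E_6)$}
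Let $G=W(E_6)$ and let $w$ be the minuscule weight $\varpi_6$. Then $d=27$, $(w,w)=-\frac43$, and $(w,\alpha)\in\{0,\pm1\}$ for every root $\alpha$. Hence $sw-w$ is zero or a root for every reflection $s$.

Now let $g$ be of order $3$ in the Weyl group of a subsystem $\{\pm\alpha,\pm\beta,\pm(\alpha+\beta)\}$ of type $A_2$. By parity, one of $\alpha,\beta,\alpha+\beta$ is orthogonal to $w$. If $t$ is the corresponding reflection, then $gw=gtw$ and $gt$ is a reflection. So $gw-w$ is again zero or a root.

Therefore $\Kw$ is fixed point free if all local monodromies of $\pi$ are of these two kinds. By Corollary \ref{cor:inv} it has degree $10$ and exponent $6$.

\subsection{Alternating groups}
Let $G$ be the alternating group of degree $m\geq4$. It acts on the lattice $\Lambda\subset\Z^m$ of vectors with coordinate sum zero, which we equip with the negative of the standard form. For $w=\frac2m\sum_ie_i-e_{m-1}-e_m$ we have $d=\binom m2$, $(w,w)=-2(m-2)/m$ and
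$$
gw-w=e_{m-1}+e_m-e_{g(m-1)}-e_{g(m)} .
$$
A $3$-cycle cannot move a pair to a disjoint pair, so for a $3$-cycle $g$ this vector is zero or a root. Therefore $\Kw$ is fixed point free if all local monodromies are $3$-cycles. It has degree $\binom{m-2}2$ and exponent $m-2$.

\end{document}
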